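\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cSH}{\mathcal{SH}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof that Compactly Supported Shearlets\\ are Optimally Sparse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kutyniok and Lim proved that the $N$ largest coefficients in a frame of compactly supported shearlets recover a cartoon-like image with squared error $O(N^{-2}(\log N)^3)$, provided that the generators obey two Fourier decay conditions.

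We give a short, self-contained proof. It rests on a single estimate for the coefficients along the edge, which holds for every direction of the edge and follows from Taylor's formula. The proof only needs $C^2$ generators with three vanishing moments in one variable. In particular, the second of the two original conditions is superfluous.
\end{abstract}

\section{Introduction}

A smooth image with a curved edge is expensive to describe by wavelets, since their supports cannot align with the edge. Curvelets \cite{CD04} and band-limited shearlets \cite{GL07} overcome this by parabolic scaling, and they attain the best possible approximation rate up to a logarithm. Kutyniok and Lim \cite{KL11} obtained the same rate for shearlets of compact support.

The purpose of this paper is to reprove their theorem by a short and elementary argument. No estimate from the shearlet or curvelet literature is used.

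\subsection{The Model: Cartoon-Like Images}

Let $B\subset[0,1]^2$ be a compact set bounded by a simple closed regular $C^2$ curve. For $z\in\partial B$, let $n(z)$ be the inner unit normal and $H_z=\{x: n(z)\cdot(x-z)>0\}$ the tangent half-plane. There is a number $M$ which bounds the length and the curvature of $\partial B$ and satisfies
\begin{equation}\label{eq:tangent}
|n(z)\cdot(x-z)|\le M|x-z|^2\qquad\text{for all } z\in\partial B,\ x\in B\,\triangle\,H_z ,
\end{equation}
where $\triangle$ is the symmetric difference. Indeed, by compactness there is an $r>0$ such that, within distance $r$ of any $z$, the boundary is a graph over its tangent with uniformly bounded second derivative. There \eqref{eq:tangent} is Taylor's formula, and for $|x-z|\ge r$ it holds as soon as $M\ge 1/r$.

\begin{definition}
The class $\cE^2_M$ of \emph{cartoon-like images} consists of the functions $f=f_0+f_1\chi_B$, where $B$ is as above with constant $M$, and $f_0,f_1\in C^2(\R^2)$ are supported in $[0,1]^2$ with $\|f_i\|_{C^2}=\sum_{|a|\le2}\|D^af_i\|_\infty\le1$.
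\end{definition}

The class $\cE^2(\nu)$ of \cite{CD04,KL11} is the special case $B\in STAR^2(\nu)$. This means that $B$ has a $C^2$ boundary with curvature at most $\nu$ and is a translate of a set $\{|x|\le\rho(\theta)\}$, in polar coordinates, with $\rho\le\rho_0<1$ and $|\rho''|\le\nu$. As in the proofs of \cite{KL11}, the $C^2$ normalization refers to the smooth constituents of $f$. Every such $f$ lies in some $\cE^2_M$, and we check in Section~\ref{sec:uniform} that $M$ can be chosen to depend on $\nu$ only.

\subsection{The Benchmark for Sparse Approximation}

Let $(\sigma_i)_{i\in I}$ be a frame for $L^2(\R^2)$ with lower bound $A$ and canonical dual $(\tilde\sigma_i)_{i\in I}$. Let $|\theta(f)|_1\ge|\theta(f)|_2\ge\cdots$ be the numbers $|\ip{f}{\sigma_i}|$ in decreasing order, let $I_N$ index the $N$ largest, and put
\[
f_N=\sum_{i\in I_N}\ip{f}{\sigma_i}\,\tilde\sigma_i .
\]
The dual frame has upper bound $1/A$, and hence
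\begin{equation}\label{eq:tail}
\|f-f_N\|_2^2\le\frac1A\sum_{i>N}|\theta(f)|_i^2 .
\end{equation}
Donoho \cite{Don01} showed that, under a natural restriction on how terms are selected, no system achieves a squared error of better polynomial order than $N^{-2}$ on cartoon-like images. Systems that reach this order up to logarithms are called \emph{optimally sparse}.

\subsection{Shearlet Systems}

Write
\[
A_{2^j}=\begin{pmatrix}2^j&0\\0&2^{j/2}\end{pmatrix},\qquad
\tilde A_{2^j}=\begin{pmatrix}2^{j/2}&0\\0&2^{j}\end{pmatrix},\qquad
S_k=\begin{pmatrix}1&k\\0&1\end{pmatrix}.
\]

\begin{definition}
Given $c>0$ and $\phi,\psi,\tilde\psi\in L^2(\R^2)$, the \emph{shearlet system} $\cSH(c;\phi,\psi,\tilde\psi)$ consists of the functions
\[
\phi(\cdot-cm),\qquad
\psi_{j,k,m}=2^{3j/4}\psi(S_kA_{2^j}\cdot-cm),\qquad
\tilde\psi_{j,k,m}=2^{3j/4}\tilde\psi(S_k^T\tilde A_{2^j}\cdot-cm),
\]
where $j\ge0$ and $|k|\le\lceil2^{j/2}\rceil$ are integers and $m\in\Z^2$.
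\end{definition}

Frames of this form with compactly supported generators are constructed in \cite{KKL12}.

\subsection{Optimal Sparsity of Compactly Supported Shearlets}

We prove the following statement.

\begin{theorem}\label{theo:main}
Let $c>0$, and let $\phi\in L^2(\R^2)$ and $\psi,\tilde\psi\in C^2(\R^2)$ have compact support. Assume that
\begin{equation}\label{eq:moments}
\int_\R x_1^\ell\,\psi(x_1,x_2)\,dx_1=0\qquad\text{for }\ell=0,1,2\text{ and all }x_2\in\R,
\end{equation}
that $\tilde\psi$ satisfies the same with the variables interchanged, and that $\cSH(c;\phi,\psi,\tilde\psi)$ is a frame for $L^2(\R^2)$. Then every $f\in\cE^2_M$ satisfies
\[
\|f-f_N\|_2^2\le C\,N^{-2}(\log N)^3\qquad\text{as }N\to\infty,
\]
where $C$ depends only on the frame and on $M$.
\end{theorem}

It contains the theorem of Kutyniok and Lim.

\begin{corollary}[{\cite[Theorem 1.3]{KL11}}]\label{cor:KL}
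Let $c>0$, let $\phi,\psi,\tilde\psi\in L^2(\R^2)$ have compact support, and let $\cSH(c;\phi,\psi,\tilde\psi)$ be a frame for $L^2(\R^2)$. Assume that, for some $\alpha>5$, $\gamma\ge4$, $C_1>0$ and $\eta\in L^1(\R)$,
\begin{itemize}
\item[\rm(i)] $|\hat\psi(\xi)|\le C_1\min(1,|\xi_1|^\alpha)\min(1,|\xi_1|^{-\gamma})\min(1,|\xi_2|^{-\gamma})$,
\item[\rm(ii)] $|\partial_2\hat\psi(\xi)|\le|\eta(\xi_1)|\,(1+|\xi_2|/|\xi_1|)^{-\gamma}$,
\end{itemize}
and likewise for $\tilde\psi$ with the variables interchanged. Then for each $\nu>0$ there is a $C$ such that $\|f-f_N\|_2^2\le CN^{-2}(\log N)^3$ as $N\to\infty$, for all $f\in\cE^2(\nu)$.
\end{corollary}

\begin{proof}
Since $\gamma>3$, condition (i) makes $(1+|\xi|^2)\hat\psi$ integrable, so $\psi\in C^2$. The function $\hat\psi$ is smooth and $\alpha>2$, so (i) also gives $\partial_1^\ell\hat\psi(0,\xi_2)=0$ for $\ell=0,1,2$. Up to a constant factor, this is the Fourier transform in $x_2$ of \eqref{eq:moments}. The same holds for $\tilde\psi$, and Theorem~\ref{theo:main} applies.
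\end{proof}

Condition (ii) was not used, and in (i) it is enough that $\alpha>2$ and $\gamma>3$.

\subsection{Earlier Work and What Is New}

The rate $N^{-2}(\log N)^3$ goes back to Cand\`es and Donoho \cite{CD04}. The proof for compact support in \cite{KL11} was reworked and extended to three dimensions by Kutyniok, Lemvig and Lim \cite{KLL12a,KLL12b}. These proofs write the edge locally as a graph and distinguish moderate, large and infinite slopes. They control straight edges through Fourier integrals of $\psi$ and $x_2\psi$, which is where (ii) enters, and they treat the smooth part by a Bessel inequality of the kind proved in \cite{KKL12}. A second route, due to Grohs and Kutyniok \cite{GK14}, transfers the curvelet theorem to sufficiently regular shearlets by an almost orthogonality estimate. It needs both that estimate and the result of \cite{CD04}. Kutyniok and Lim \cite{KL16} later gave a further argument, designed for dualizable shearlets, and state a smaller power of the logarithm for a class of compactly supported frames. We do not pursue that refinement.

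We keep the outer plan of \cite{KL11}: treat the smooth part in $\ell^2$, prove cubic decay in the misalignment between shearlet and edge, and count. The comparison of the edge with its tangent also comes from \cite{KL11,KLL12a}, and the cubic area estimate behind it appears already in Do and Vetterli \cite{DV05}. Expanding the generator in order to exploit its vanishing moments was used by Petersen \cite[Lemma 3.4]{Pet16}, for separable generators at an angle to the edge that is bounded below. The periodization in Section~\ref{sec:smooth} is classical; see \cite[Chapter 3]{Dau92}.

The simplification has three sources.
\begin{itemize}
\item Misalignment is measured against the normal of the edge, not by a slope. One estimate and one count then cover all directions, without local graphs or cases.
\item In the coordinates of a misaligned shearlet, the edge is almost horizontal. A horizontal edge is invisible to $\psi$, and the two leading terms caused by tilting it are exactly the moments $\ell=1,2$ of $\psi$ and $\partial_2\psi$. This replaces the Fourier analysis of the edge and removes (ii).
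\item Both parts of the image obey the same bound at each single scale. The scales are combined only by counting them, and no Bessel inequality across scales has to be proved.
\end{itemize}

\subsection{Outline}

Section~\ref{sec:structure} deduces Theorem~\ref{theo:main} from two propositions. The one on the smooth part is proved in Section~\ref{sec:smooth}, and the one on the edge in Section~\ref{sec:edge}.

\section{Structure of the Proof of Theorem~\ref{theo:main}}\label{sec:structure}

\subsection{Notation}

We write $a\lesssim b$ or $a=O(b)$ if $|a|\le Cb$, with $C$ depending only on the frame and on $M$. For a scale $j\ge0$, let $\Lambda_j$ be the set of its indices $\lambda=(j,k,m)$, and put
\[
h=2^{-j/2},\qquad T_k=S_kA_{2^j},\qquad v_k=(-kh,1).
\]
Then $|kh|\le2$ and $1\le|v_k|\le3$. Moreover $\psi_\lambda=h^{-3/2}\psi(T_k\cdot-cm)$, and
\begin{equation}\label{eq:T}
T_kx=\big(h^{-2}(x_1+khx_2),\,h^{-1}x_2\big),\qquad T_k^{-1}y=h^2y_1\,(1,0)+hy_2\,v_k .
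\end{equation}
Fix a square $Q=[-R,R]^2$ containing the support of $\psi$. Then $\psi_\lambda$ is supported in the parallelogram $P_\lambda=T_k^{-1}(Q+cm)$, whose long direction is $v_k$. For any set $E$,
\begin{equation}\label{eq:meet}
P_\lambda\cap E\ne\emptyset\quad\Longleftrightarrow\quad cm\in T_kE+Q .
\end{equation}

\subsection{The Smooth Part and the Edge at One Scale}

From now on, $g\in C^2(\R^2)$ is supported in $[0,1]^2$ and satisfies $\|g\|_{C^2}\le1$. The following bounds hold uniformly in $j\ge0$ and $\eps>0$.

\begin{proposition}\label{prop:smooth}
$\#\{\lambda\in\Lambda_j: |\ip{g}{\psi_\lambda}|>\eps\}\lesssim\eps^{-2/3}$.
\end{proposition}

\begin{proposition}\label{prop:edge}
$\#\{\lambda\in\Lambda_j: P_\lambda\cap\partial B\neq\emptyset,\ |\ip{g\chi_B}{\psi_\lambda}|>\eps\}\lesssim\eps^{-2/3}$.
\end{proposition}

\subsection{Proof of Theorem~\ref{theo:main}}

Let $f=f_0+f_1\chi_B\in\cE^2_M$ and $0<\eps\le1/2$. If the connected set $P_\lambda$ misses $\partial B$, then $\ip{f_1\chi_B}{\psi_\lambda}$ is either $0$ or $\ip{f_1}{\psi_\lambda}$. So by the two propositions, applied with $\eps/2$, each scale has $O(\eps^{-2/3})$ coefficients $\ip{f}{\psi_\lambda}$ of modulus greater than $\eps$. Since $|\ip{f}{\psi_\lambda}|\le2\|\psi\|_1\,2^{-3j/4}$, only $O(\log(1/\eps))$ scales have any.

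Interchanging $x_1$ and $x_2$ gives the same for $\tilde\psi$, and only $O(1)$ translates of $\phi$ meet $[0,1]^2$. Hence, for some constant $C_0\ge1$, at most
\[
C_0\,\eps^{-2/3}\log(1/\eps)
\]
frame coefficients of $f$ exceed $\eps$ in modulus. For large $N$, take $\eps=(2C_0\log N/N)^{3/2}$. Then $\log(1/\eps)\le\frac32\log N$, so this number is at most $3N/4$. Therefore
\[
|\theta(f)|_N\lesssim N^{-3/2}(\log N)^{3/2},
\]
and \eqref{eq:tail} gives the theorem. \qed

\section{Coefficients of the Smooth Part}\label{sec:smooth}

\begin{lemma}\label{lem:energy}
$\sum_{\lambda\in\Lambda_j}|\ip{g}{\psi_\lambda}|^2\lesssim h^8$.
\end{lemma}

\begin{proof}
By \eqref{eq:moments}, integrating three times in $x_1$ gives $\psi=\partial_1^3\zeta$ with $\zeta\in C^2$ of compact support. Both $\hat\psi$ and $\hat\zeta$ are $O((1+|\omega|)^{-2})$. With $w(\omega)=(1+|\omega|)^{5/2}$, it follows that
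\begin{equation}\label{eq:decay}
W(\omega):=|\hat\psi(\omega)|^2w(\omega)\lesssim\min(1,\omega_1^6)\,(1+|\omega_2|)^{-3/2}.
\end{equation}
By Plancherel's theorem,
\[
\ip{g}{\psi_{j,k,m}}=\int F_k(\omega)e^{2\pi i\,cm\cdot\omega}\,d\omega,\qquad
F_k(\omega)=h^{-3/2}\,\hat g(T_k^T\omega)\,\overline{\hat\psi(\omega)} .
\]
Apply Parseval's identity to the periodization of $F_k$, and then the Cauchy--Schwarz inequality with $\sum_{l\in\Z^2}w(\omega+l/c)^{-1}\lesssim1$. This yields
\begin{align*}
\sum_{m}|\ip{g}{\psi_{j,k,m}}|^2
&=c^{-2}\int_{[0,1/c]^2}\Big|\sum_{l\in\Z^2}F_k(\omega+l/c)\Big|^2d\omega\\
&\lesssim\int|F_k|^2w\,d\omega=\int|\hat g(\xi)|^2\,W(T_k^{-T}\xi)\,d\xi .
\end{align*}
Here $T_k^{-T}\xi=(u,\,h\xi_2-ku)$ with $u=h^2\xi_1$. The second coordinate runs through a progression of step $|u|$, so for $u\ne0$ the bound \eqref{eq:decay} gives
\[
\sum_kW(T_k^{-T}\xi)\lesssim\min(1,u^6)\,(1+|u|^{-1})\le2u^4=2h^8\xi_1^4 .
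\]
Finally, $\int\xi_1^4|\hat g(\xi)|^2d\xi\lesssim\|\partial_1^2g\|_2^2\le1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
Let $L$ be the number to be estimated. There are $O(h^{-1})$ shears, and each set $T_k[0,1]^2$ lies in an axis-parallel rectangle with sides $3h^{-2}$ and $h^{-1}$. By \eqref{eq:meet}, only $O(h^{-4})$ coefficients at scale $j$ are nonzero, so $L\lesssim h^{-4}$. Lemma~\ref{lem:energy} gives $L\lesssim h^8\eps^{-2}$. Hence $L^3\lesssim(h^{-4})^2\,h^8\eps^{-2}=\eps^{-2}$.
\end{proof}

\section{Coefficients along the Discontinuity Curve}\label{sec:edge}

We measure the misalignment between the shear $k$ and the edge at $z\in\partial B$ by
\[
\kappa_k(z)=h^{-1}\,n(z)\cdot v_k,\qquad\text{so that}\quad|\kappa_k(z)|\le3/h .
\]

\subsection{One Estimate for All Directions}

\begin{lemma}\label{lem:edge}
If $\lambda=(j,k,m)$ and $z\in P_\lambda\cap\partial B$, then
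\[
|\ip{g\chi_B}{\psi_\lambda}|\lesssim h^{3/2}\,(1+|\kappa_k(z)|)^{-3}.
\]
\end{lemma}

\begin{proof}
Write $\kappa=\kappa_k(z)$ and $n(z)=(n_1,n_2)$. Substituting $x=X(y):=z+T_k^{-1}y$ gives
\[
\ip{g\chi_B}{\psi_\lambda}=h^{3/2}\int_DG\Psi\,dy,
\]
where $D=X^{-1}(B)$, $G=g\circ X$ and $\Psi(y)=\overline{\psi(y+T_kz-cm)}$. Since $T_kz-cm\in Q$, the function $\Psi$ is supported in $2Q$, and we only consider $y\in2Q$ below. The moment conditions \eqref{eq:moments} survive translation and differentiation in the second variable, so they hold for $\Psi$ and $\partial_2\Psi$.

The integral is $O(1)$, which settles the case $|\kappa|\le1$. Let $|\kappa|>1$, and put
\[
t=1/|\kappa|,\qquad s=-n_1/\kappa,\qquad\text{so that}\quad|s|\le t,\quad h\le3t .
\]
We must show that $\int_DG\Psi=O(t^3)$. By \eqref{eq:T},
\begin{equation}\label{eq:X}
n(z)\cdot(X(y)-z)=h^2\kappa\,(y_2-sy_1),\qquad|X(y)-z|\lesssim h\,(t+|y_2|).
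\end{equation}
We compare $D$ with the tangent half-plane $H=X^{-1}(H_z)=\{\kappa(y_2-sy_1)>0\}$, and $H$ with the horizontal half-plane $H_0=\{\kappa y_2>0\}$.

\medskip
\emph{Step 1: from $D$ to $H$.} For $y\in D\,\triangle\,H$, \eqref{eq:tangent} and \eqref{eq:X} give
\[
|y_2-sy_1|\lesssim t\,(t+|y_2|)^2 .
\]
The right side is $O(t)$, so $|y_2|\lesssim t$. Inserting this into the same inequality gives $|y_2-sy_1|\lesssim t^3$. Thus $(D\,\triangle\,H)\cap2Q$ has area $O(t^3)$, and $\int_DG\Psi=\int_HG\Psi+O(t^3)$.

\medskip
\emph{Step 2: from $H$ to $H_0$.} We have
\[
\int_HG\Psi-\int_{H_0}G\Psi=\pm\int_{-2R}^{2R}\int_0^{sy_1}G\Psi\,dy_2\,dy_1 .
\]
The domain on the right has area $O(t)$, and $|y_2|\lesssim t$ on it. There, by \eqref{eq:X} and Taylor's formula,
\[
G(y)=g(z)+O(t^2),\qquad\Psi(y)=\Psi(y_1,0)+y_2\,\partial_2\Psi(y_1,0)+O(t^2).
\]
Up to an error $O(t^3)$, the double integral is therefore
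\[
g(z)\Big(s\int_\R y_1\,\Psi(y_1,0)\,dy_1+\frac{s^2}2\int_\R y_1^2\,\partial_2\Psi(y_1,0)\,dy_1\Big)=0 .
\]

\medskip
\emph{Step 3: the integral over $H_0$.} The set $H_0$ is a union of horizontal lines. On each of them $\Psi$ annihilates affine functions of $y_1$, and $G$ is affine up to $O(h^4)$, because $|\partial_1^2G|\le h^4$ by \eqref{eq:T}. Hence $\int_{H_0}G\Psi=O(h^4)=O(t^3)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:edge}}

Cut $\partial B$ into $O(1/h)$ arcs of length at most $h$, and fix one arc $\Gamma$. As the curvature is at most $M$, each $\kappa_k$ varies by at most $3M$ on $\Gamma$. Suppose that $P_\lambda$ meets $\Gamma$ and $|\ip{g\chi_B}{\psi_\lambda}|>\eps$. Then Lemma~\ref{lem:edge} gives
\begin{equation}\label{eq:K}
1+|\kappa_k|\lesssim K:=h^{1/2}\eps^{-1/3}\qquad\text{on all of }\Gamma .
\end{equation}
In particular $K\gtrsim1$, or else there is nothing to count.

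\emph{There are $O(K)$ possible shears $k$.} By \eqref{eq:K}, the line $\R v_k$ makes an angle $O(Kh)$ with the tangent at a fixed point of $\Gamma$. These lines are inclined to the vertical by $\arctan(kh)$ with $|kh|\le2$, so any two of them make an angle of at least $h/5$.

\emph{For each such $k$ there are $O(K)$ possible translations $m$.} By \eqref{eq:T}, the matrix $T_k$ maps the unit tangent $(n_2,-n_1)$ to $h^{-1}(\kappa_k,-n_1)$. So by \eqref{eq:K} the curve $T_k\Gamma$ has length $O(K)$, and $T_k\Gamma+Q$ contains $O(K)$ points of $c\Z^2$. Now use \eqref{eq:meet}.

Each arc thus contributes $O(K^2)$ indices, and the total is $O(K^2/h)=O(\eps^{-2/3})$. \qed

\subsection{Uniformity over $STAR^2(\nu)$}\label{sec:uniform}

The proof of Theorem~\ref{theo:main} is complete. We finally check that $M$ can be bounded in terms of $\nu$ for $B\in STAR^2(\nu)$. This is needed only to make the constant in Corollary~\ref{cor:KL} independent of $f$.

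Place the center of $B$ at the origin. From $\rho\ge0$ and $|\rho''|\le\nu$ we get $(\rho')^2\le2\nu\rho$, so $\partial B$ has length at most $2\pi\sqrt{1+2\nu}$.

Let $d=\min\rho$, and parametrize $\partial B$ by arclength as $\beta(s)$ with $|\beta(0)|=d$. Then $\beta(0)\cdot\beta'(0)=0$ and $|\beta''|\le\nu$. For $0<s\le1/\nu$ this gives $|\beta(s)|\ge s/2$ and $|\det(\beta(s),\beta'(s))|\le2d+\nu s^2$. In polar coordinates, the latter quantity equals $\rho^2/\sqrt{\rho^2+(\rho')^2}$ with $\rho=|\beta(s)|$, which is at least $\rho^{3/2}/\sqrt{1+2\nu}$. Hence
\[
(s/2)^{3/2}\le\sqrt{1+2\nu}\,(2d+\nu s^2).
\]
Taking $s$ small in terms of $\nu$ shows that $d\ge d_0(\nu)>0$.

On $\{|x|\ge d_0/2\}$, the defining function $U(x)=\rho(\theta)-|x|$ of $B$ now has $|\nabla U|\ge1$ and second derivatives bounded in terms of $\nu$. If $z\in\partial B$ and $x\in B\,\triangle\,H_z$ with $|x-z|\le d_0/2$, then $U(x)$ and $\nabla U(z)\cdot(x-z)$ have a nonpositive product, and they differ by at most $C(\nu)|x-z|^2$. This gives \eqref{eq:tangent} for such $x$. For $|x-z|>d_0/2$ it holds once $M\ge2/d_0$.

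\end{document}
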